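# A finiteness obstruction and triangulated subcategories of small $K(n)$-local spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every small $K(n)$-local spectrum is a retract of the localisation of a finite spectrum. We show that the retraction cannot always be dispensed with. At the prime 3 there is a small $K(2)$-local spectrum which has the homology of a generalised Moore spectrum, but which cannot be built by cofibrations from finite spectra of type 2. It follows that the Euler characteristic does not detect the Grothendieck group of the small $K(2)$-local spectra. Similarly, most exotic invertible $E(2)$-local spectra are not localisations of finite spectra. The obstruction is a secondary Euler characteristic, defined at all primes and heights.

## 1. Introduction

### 1.1 Overview

A thick subcategory is generated using cofibrations and retractions. Thomason [Th] showed that the Grothendieck group measures exactly what is lost when retractions are forbidden. Chebolu [Che] applied this to finite spectra. He constructed Euler characteristic functions on the thick subcategories $\mathcal C_n$ of spectra of type at least $n$, and used them to decide when one spectrum can be built from another. We carry this method to the $E(n)$-local and $K(n)$-local categories, which are not considered in [Che].

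A new question arises there, the chromatic analogue of Wall's finiteness problem.

**Question.** Is every small $K(n)$-local spectrum the localisation of a finite spectrum? If not, can it at least be built from finite spectra of type $n$ by cofibrations? Does the Euler characteristic determine its Grothendieck class?

The $K$-theory of the chromatic localisations was first studied by Waldhausen [Wa]. Hovey and Strickland raised the $K$-theory of small $K(n)$-local spectra in [HS1, Problem 16.4], and the closest earlier work is that of Levy [Le], who answered their problem at height one. Levy also proved that at odd primes $K_0(\mathcal C_2)\cong\mathbb Z$, generated by the Smith–Toda complex $V(1)$. In work announced in [Le], Burklund and Levy compute the $K$-theory of the $p$-complete $E(n)$-local sphere after inverting $p$, and its $K_0$ is then generated by the sphere. Even the exotic invertible spectrum at height one and $p=2$ is the localisation of a finite complex.

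Despite this evidence, we show that all three parts of the question have a negative answer.

### 1.2 Main Results

Fix a prime $p$ and a height $n\ge1$, and put $q=2p-2$. Let $\mathcal P_n$ and $\mathcal M_n$ be the categories of small $E(n)$-local and small $K(n)$-local spectra. On $\mathcal M_n$ we have the Euler characteristic
$$\chi(Y)=\operatorname{length}E(n)_{\rm even}Y-\operatorname{length}E(n)_{\rm odd}Y,$$
where lengths are those of graded $E(n)_*$-modules. An invertible $E(n)$-local spectrum $P$ is *exotic* if $E(n)_*P\cong E(n)_*$ as comodules.

**Theorem A.** *Let $p=3$.*

1. *At least six of the eight non-trivial exotic invertible $E(2)$-local spectra lie outside the triangulated subcategory generated by $L_2S$. In particular they are not localisations of finite spectra.*
2. *There is a $Y\in\mathcal M_2$ with $E(2)_*Y\cong E(2)_*/(3^a,v_1^b)$ as comodules, for some $a,b\geq 1$, which lies outside the triangulated subcategory generated by the localisations of finite spectra of type at least 2. It is not the $K(2)$-localisation of any finite spectrum.*
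3. *There is a surjection $K_0(\mathcal M_2)\to\mathbb Z\oplus\mathbb Z/3$ whose first component is $\chi$.*

So $V(1)$ generates $\mathcal C_2$ by cofibrations at this prime, but its localisation does not generate $\mathcal M_2$.

To describe the obstruction, put
$$H_n=\operatorname{Ext}^{q+1,q}_{E(n)_*E(n)}(E(n)_*,E(n)_*).$$
If $P$ is exotic with primitive generator $\iota$, define $d(P)\in H_n$ by the differential $d_{q+1}(\iota)=d(P)\iota$ in the $E(n)$-based Adams spectral sequence. This invariant comes from [HSa, KS].

**Theorem B.** *For every $p$ and $n$ there are an element $\gamma_n\in H_n$ with $p\gamma_n=0$ and a homomorphism*
$$c:K_0(\mathcal P_n)\longrightarrow H_n/\langle\gamma_n\rangle$$
*such that $c(L_nX)=0$ for every finite spectrum $X$, and $c(P)$ is the class of $d(P)$ for every exotic $P$.*

The idea is as follows. Extend the homology of a small spectrum over larger heights, and take the trace of the first obstruction to realising the extension. Two extensions differ by complexes supported at heights above $n$. Such a complex contributes only a multiple of one class $\gamma_n$, just as heights above $n$ contribute nothing to the Euler characteristic of $\mathcal C_n$ in [Che]. At $p=3$ the exotic spectra form a group of rank two, by Goerss, Henn, Mahowald and Rezk [GHMR], and a single class cannot account for all of them.

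Traces of obstruction classes are borrowed from deformation theory [Il, BF]. Their role in relative $K$-theory goes back to [Wa, DM]. Passing to connective covers in a descent diagram is a device familiar from [MS, Ps].

For comparison we record what happens at large primes. The proof is a standard sparseness argument, and we claim no originality for it.

**Theorem C.** *If $2p-2>n^2+n$, then $K_0(\mathcal P_n)\cong\mathbb Z$, generated by the sphere, and $\chi:K_0(\mathcal M_n)\to\mathbb Z$ is an isomorphism.*

Thus at height two the Euler characteristic is injective on $K_0$ at an odd prime $p$ if and only if $p\neq3$. We do not compute the whole group at $p=3$, and we do not settle the telescopic form of the question.

### 1.3 Organisation

Section 2 collects the results we quote. Section 3 constructs $c$ and proves Theorem B. Section 4 proves Theorems A and C, and Section 5 lists some questions.

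## 2. Local categories and $K$-theory

In this section we recall Thomason's theorem and the facts about local spectra that we need. All spectra are $p$-local, and triangulated subcategories are full and closed under isomorphisms.

### 2.1 Grothendieck groups

An *Euler characteristic function* on a triangulated category $\mathcal T$ is a function from objects to an abelian group which is additive on exact triangles. This is the same as a homomorphism out of $K_0(\mathcal T)$. Its kernel is a triangulated subcategory, so it obstructs building one object from others. A triangulated subcategory is *dense* if every object of $\mathcal T$ is a retract of one of its objects.

**Theorem 2.1** [Th, Theorem 2.1]. *For essentially small $\mathcal T$, the assignment $H\mapsto\{X:[X]\in H\}$ is a bijection from the subgroups of $K_0(\mathcal T)$ to the dense triangulated subcategories of $\mathcal T$.*

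### 2.2 Small local spectra

The category $\mathcal P_n$ is the thick subcategory generated by $L_nS$. There is a tower of generalised Moore spectra $V_i$ of type $n$ under $S$ such that, for every $E(n)$-local $Y$,
$$\operatorname*{colim}_i DV_i\wedge Y\longrightarrow Y\longrightarrow L_{n-1}Y\tag{2.1}$$
is a cofibre sequence [HS1, Corollary 6.10, Proposition 7.10].

The category $\mathcal M_n$ is the thick subcategory generated by the $L_nV_i$ [HS1, Theorem 8.5]. By (2.1) and smallness, it consists of those $Y\in\mathcal P_n$ with $L_{n-1}Y=0$.

### 2.3 Exotic invertible spectra

Let $E_2$ be the Lubin–Tate spectrum of height two, with Morava stabiliser group $\mathbb G_2$. The map from the $E(2)$-based to the $K(2)$-local Adams spectral sequence gives a homomorphism $r:H_2\to H^{q+1}(\mathbb G_2,(E_2)_q)$.

**Theorem 2.2** [GHMR, Theorem 1.1 and §3]. *At $p=3$, the map $P\mapsto r(d(P))$ is an isomorphism from the group of exotic invertible $E(2)$-local spectra onto*
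$$H^5(\mathbb G_2,(E_2)_4)\cong\mathbb Z/3\times\mathbb Z/3.$$

We also use that at odd primes every invertible $E(1)$-local spectrum is a suspension of $L_1S$ [HSa].

## 3. A secondary Euler characteristic

Here we prove Theorem B. We first set up two categories of comodules, one of height $n$ and one of large height. We then define the obstruction and its trace, and finally return to spectra. We work with stable $\infty$-categories throughout.

### 3.1 Two sparse ring spectra

Choose $N>\max(n,q+2)$. Let $E$ be the homotopy fixed points of the Lubin–Tate spectrum of height $N$ under the central subgroup $\mu_{p-1}\subset\mathbb Z_p^\times$. Put $F=L_{K(n)}E$, so that $F_*=(E_*[v_n^{-1}])^\wedge_{I_n}$.

Then $E\to F$ is a flat map of $\mathbb E_\infty$-rings, which are Landweber exact of heights $N$ and $n$. For $R=E$ or $F$ we have $R_*=R_0[w^{\pm1}]$ with $|w|=q$, and $R_0$ is regular noetherian of finite dimension.

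Let $R^\bullet$ be the semicosimplicial ring with $R^m=R^{\wedge(m+1)}$. Its cofaces are flat, and $\pi_*R^m=(\pi_0R^m)[w^{\pm1}]$. Taking limits along base change, define
$$\mathcal A(R)=\lim\operatorname{Perf}(\tau_{\ge0}R^\bullet),\qquad
\mathcal B(R)=\lim\operatorname{Perf}(\tau_{[0,q]}R^\bullet),\qquad
\mathcal D(R)=\lim\operatorname{Mod}(\pi_0R^\bullet).$$
Let $\mathcal D^c(R)\subset\mathcal D(R)$ consist of the levelwise perfect objects. These are dualisable. Base change gives exact functors $\mathcal A(R)\to\mathcal B(R)\to\mathcal D^c(R)$, and we write the second as $Y\mapsto\overline Y$.

The heart of $\mathcal D(R)$ is the category of $R_*R$-comodules concentrated in degrees divisible by $q$. We call its objects simply *comodules*. Write $\mathbf 1$ for the unit and $\omega$ for the invertible comodule $\pi_qR^\bullet$. The object
$$\Omega_k(R)=\tau_{\ge0}(\Sigma^{-qk}R^\bullet)\in\mathcal A(R)$$
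has image $\omega^k$ in $\mathcal D^c(R)$, and $\Omega_k(E)$ base changes to $\Omega_k(F)$.

Let $j^*:\mathcal D(E)\to\mathcal D(F)$ be base change, with right adjoint $j_*$. Let $\mathcal Z$ be the kernel of $j^*$ on $\mathcal D^c(E)$.

**Lemma 3.1.**

1. *The functor $j^*$ identifies $\mathcal D^c(F)$ with the Verdier quotient $\mathcal D^c(E)/\mathcal Z$.*
2. *The group $K_0(\mathcal Z)$ is generated by the comodules $\omega^k\otimes\mathbf 1/I_{n+1}$. The Grothendieck group of finitely generated comodules over $F$ is generated by the $\omega^k$.*
3. *The group $[\mathbf 1,\omega[s]]$ vanishes in $\mathcal D(E)$ for $s=q+1$ and $s=q+2$. In $\mathcal D(F)$ we have $[\mathbf 1,\omega[q+1]]=H_n$.*

*Proof.* The extended comodules on injective $R_0$-modules provide enough injectives. By adjunction, comodules have no maps to their positive shifts in $\mathcal D(R)$. So Ext groups of comodules agree with those computed in $\mathcal D(R)$. Since $R_0$ is regular noetherian and every comodule is a union of finitely generated ones, $\mathcal D^c(R)$ is the bounded derived category of finitely generated comodules.

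(1) By [HS2, Theorem A], the comodules over $F$ form the Serre quotient of the comodules over $E$ by the kernel of $j^*$. By the noetherian property the same holds for finitely generated comodules. The bounded derived category of a Serre quotient is the corresponding Verdier quotient [Mi, Theorem 3.2].

(2) A finitely generated comodule has a finite filtration with quotients $\omega^k\otimes\mathbf 1/I_i$, where $i$ is at most the height of $R$ [HS2, Theorem D]. Over $E$, it is killed by $j^*$ exactly when every such $i$ exceeds $n$. For $i$ less than the height, $\mathbf 1/I_{i+1}$ is the cokernel of the injection $v_i$ from a twist of $\mathbf 1/I_i$ to $\mathbf 1/I_i$. Both claims follow.

(3) These Ext groups depend only on the height of $R$ [HS2, Theorem C], which gives the second claim. By [HS3], the comparison map
$$\operatorname{Ext}^{s,t}_{BP_*BP}(BP_*,BP_*)\to\operatorname{Ext}^{s,t}_{E(N)_*E(N)}(E(N)_*,E(N)_*)$$
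is an isomorphism for $s<N$. Its source vanishes for $t<qs$, since the reduced cobar complex does. Take $t=q$. ∎

### 3.2 The obstruction to lifting

The ring $\tau_{[0,q]}R^m$ has only two non-zero homotopy groups. By [Lu, §7.4.1] it is functorially a square-zero extension of $\pi_0R^m$. So there is a pullback square, natural in $m$ and $R$,
$$\begin{array}{ccc}
\tau_{[0,q]}R^m&\longrightarrow&\pi_0R^m\\
\downarrow&&\downarrow{\scriptstyle\delta}\\
\pi_0R^m&\xrightarrow{\ \ s\ \ }&\pi_0R^m\oplus\Sigma^{q+1}\pi_qR^m .
\end{array}\tag{3.1}$$
Here $s$ is the zero section and $\delta$ is another section of the projection to $\pi_0R^m$.

For $M\in\mathcal D(R)$, put $JM=s_*\delta^*M$ levelwise. The formation of $\pi_q$ commutes with base change along the cofaces and along $E\to F$. Hence $JM$ lies in $\mathcal D(R)$, and $J$ commutes with $j^*$. The projection gives a natural cofibre sequence
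$$M\otimes\omega[q+1]\longrightarrow JM\longrightarrow M\xrightarrow{\ o_M\ }M\otimes\omega[q+2].$$
We call $o_M$ the *obstruction class* of $M$.

**Lemma 3.2.** *Let $Y\in\mathcal B(R)$.*

1. *There is a section $\sigma_Y$ of $J\overline Y\to\overline Y$, and hence a nullhomotopy of $o_{\overline Y}$, natural in $Y$ and compatible with $j^*$.*
2. *For every $M\in\mathcal D(R)$, we have $o_{M\otimes\overline Y}=o_M\otimes1$.*

*Proof.* The square (3.1) gives a natural equivalence $\delta^*\overline Y\simeq s^*\overline Y$ which reduces to the identity of $\overline Y$. For (1), let $\sigma_Y$ be the unit $\overline Y\to s_*s^*\overline Y\simeq J\overline Y$. For (2), the projection formula gives
$$J(M\otimes\overline Y)\simeq s_*(\delta^*M\otimes s^*\overline Y)\simeq JM\otimes\overline Y,$$
compatibly with the cofibre sequences. ∎

### 3.3 The trace of the obstruction

In $\mathcal D(E)$, let $W=\omega[q+2]$ and let $W'$ be the fibre of $W\to j_*j^*W$. By Lemma 3.1(3), the boundary map is an isomorphism
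$$H_n\cong[\mathbf 1,W'].\tag{3.2}$$

Form the stable $\infty$-category
$$\mathcal E=\mathcal D^c(E)\times_{\mathcal D^c(F)}\mathcal B(F).$$
An object is a pair $(M,Y)$ together with an equivalence $j^*M\simeq\overline Y$.

For such a pair, Lemma 3.2(1) gives a nullhomotopy of $j^*o_M$. As $M$ is dualisable, $j_*j^*(M\otimes W)\simeq M\otimes j_*j^*W$. So the nullhomotopy amounts to a lift of $o_M$ to a map
$$\widetilde o:M\longrightarrow M\otimes W'.$$
This is a natural transformation of exact functors from $\mathcal E$ to $\mathcal D(E)$.

**Definition 3.3.** Let $t(M,Y)\in H_n$ be the trace of $\widetilde o$, that is, the composite
$$\mathbf 1\longrightarrow M^\vee\otimes M\xrightarrow{1\otimes\widetilde o}M^\vee\otimes M\otimes W'\longrightarrow W',$$
read through (3.2). Put $\gamma_n=t(\mathbf 1/I_{n+1},0)$.

Since $p$ kills the comodule $\mathbf 1/I_{n+1}$, we have $p\gamma_n=0$.

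**Proposition 3.4.** *The function $t$ is an Euler characteristic function on $\mathcal E$ with the following properties.*

1. *It vanishes on pairs obtained by base change from an object of $\mathcal B(E)$.*
2. *If $M\in\mathcal Z$, then $t(M,0)\in\langle\gamma_n\rangle$.*
3. *Let $P$ be exotic, and let $Y=\tau_{[0,q]}(F^\bullet\wedge P)$. Identify $\overline Y$ with $\mathbf 1$ using $\iota$. Then $t(\mathbf 1,Y)=\pm d(P)$, with a sign independent of $P$.*

*Proof.* By naturality, a cofibre sequence in $\mathcal E$ gives a coherent map from a cofibre sequence of dualisable objects to its tensor product with $W'$. Traces are additive in this situation [Ma, GPS]. (A trace twisted by $W'$ is an ordinary trace after extending scalars to the trivial square-zero algebra $\mathbf 1\oplus W'$.) So $t$ is an Euler characteristic function.

(1) Here the nullhomotopy of $j^*o_M$ comes from a nullhomotopy of $o_M$ itself. Hence $\widetilde o$ is null.

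(2) If $j^*M=0$, the mapping space from $M$ to $M\otimes j_*j^*W$ is contractible. So $\widetilde o$ is the unique lift of $o_M$. The line bundle $\omega^k$ is the reduction of an object of $\mathcal B(E)$. By Lemma 3.2(2), the lift for $M\otimes\omega^k$ is therefore $\widetilde o\otimes1$, which has the same trace as $\widetilde o$. Thus $t(\omega^k\otimes\mathbf 1/I_{n+1},0)=\gamma_n$ for all $k$. Now apply Lemma 3.1(2).

(3) Over $F$ there are two sections of $J\mathbf 1\to\mathbf 1$. One is $\sigma_Y$. The other is the section $\sigma_{\mathbf 1}$ given by the unit object, which is already defined over $E$. Their difference is a class $a\in[\mathbf 1,\omega[q+1]]=H_n$. If we trivialise $o_{\mathbf 1}$ using $\sigma_{\mathbf 1}$, then $\widetilde o$ becomes the image of $\pm a$ under (3.2). So $t(\mathbf 1,Y)=\pm a$.

Tensor (3.1) with $Y$. This expresses $Y$ as the pullback of two maps from $\overline Y$ to $s^*\overline Y\simeq\delta^*\overline Y$. Hence, on totalisations, the boundary map of
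$$\Sigma^q\pi_qY\longrightarrow Y\longrightarrow\pi_0Y$$
is the difference of these two maps. The first map is $\sigma_Y$. The second is the unit $\overline Y\to\delta^*\overline Y$, which sends $\iota$ to $1\otimes\iota=\sigma_{\mathbf 1}(\iota)$. So the boundary map sends $\iota$ to $\pm a\iota$.

This boundary map is the first differential for the levelwise Postnikov filtration of $F^\bullet\wedge P$. By décalage [Lv, §6] it is, up to sign, the differential $d_{q+1}$ of the $F$-based Adams spectral sequence. That spectral sequence agrees with the $E(n)$-based one from the $E_2$-term on. Indeed, the maps $F\to F\wedge E(n)\leftarrow E(n)$ of Landweber exact theories of height $n$ induce isomorphisms of $E_2$-terms [HS2, Theorem C]. ∎

We change the sign of (3.2), if necessary, so that the sign in (3) is positive.

### 3.4 From comodules to spectra

By Lemma 3.1(1), every $Y\in\mathcal B(F)$ belongs to some pair $(M,Y)\in\mathcal E$.

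**Lemma 3.5.** *The class $c'(Y)$ of $t(M,Y)$ in $H_n/\langle\gamma_n\rangle$ does not depend on the choice of pair. It is an Euler characteristic function on $\mathcal B(F)$.*

*Proof.* Let $(M_1,Y)$ and $(M_2,Y)$ be two choices. By Lemma 3.1(1), the equivalence $j^*M_1\simeq j^*M_2$ is represented by maps $M_1\leftarrow M\to M_2$ with cofibres in $\mathcal Z$. These extend to maps
$$(M_1,Y)\longleftarrow(M,Y)\longrightarrow(M_2,Y)$$
in $\mathcal E$. Their cofibres have the form $(C,0)$ with $C\in\mathcal Z$, and Proposition 3.4(2) gives independence.

Given $f:Y_1\to Y_2$ and pairs $(M_i,Y_i)$, represent $\overline f$ by a roof $M_1\leftarrow M\to M_2$ whose left arrow has cofibre in $\mathcal Z$. Then $f$ extends to a map $(M,Y_1)\to(M_2,Y_2)$. The cofibre of this map is a pair whose second entry is the cofibre of $f$. So additivity follows from that of $t$. ∎

We also write $c'$ for the composite of this function with $\mathcal A(F)\to\mathcal B(F)$.

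The ring $\pi_*\tau_{\ge0}F=F_0[w]$ is noetherian of finite global dimension. So every $\tau_{\ge0}F$-module with finitely generated homotopy is perfect. Together with flatness of the cofaces, this gives two sources of objects of $\mathcal A(F)$:

- a spectrum $X\in\mathcal P_n$ gives $\widetilde X=\tau_{\ge0}(F^\bullet\wedge X)$;
- a finitely generated comodule $M$ gives an object $HM$ with homotopy concentrated in degree zero.

**Lemma 3.6.** *For every finitely generated comodule $M$ over $F$, we have $c'(HM)=0$.*

*Proof.* The functor $H$ takes short exact sequences to cofibre sequences. By Lemma 3.1(2) we may therefore assume that $M=\omega^k$. The Postnikov filtration gives a cofibre sequence
$$\Sigma^q\Omega_{k+1}(F)\longrightarrow\Omega_k(F)\longrightarrow H\omega^k.$$
The first two terms come from $\mathcal A(E)$, so $c'$ vanishes on them by Proposition 3.4(1). ∎

*Proof of Theorem B.* Define $c(X)=c'(\widetilde X)$. Let $X_1\to X_2\to X_3$ be a cofibre sequence in $\mathcal P_n$, and let $C$ be the cofibre of $\widetilde X_1\to\widetilde X_2$. The natural map $C\to\widetilde X_3$ is an isomorphism on positive homotopy groups and is injective on $\pi_0$. Its cofibre is therefore $HM$, where $M$ is the cokernel of $F_0X_2\to F_0X_3$. By Lemmas 3.5 and 3.6,
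$$c(X_2)=c(X_1)+c(X_3).$$

We have $c(L_nS)=c'(\Omega_0(F))=0$. Finite spectra are built from the sphere by cofibrations, so $c$ vanishes on all their localisations.

Finally, let $P$ be exotic. Being invertible, it lies in $\mathcal P_n$. The object $\widetilde P$ is levelwise free of rank one, so its image in $\mathcal B(F)$ is $\tau_{[0,q]}(F^\bullet\wedge P)$. Proposition 3.4(3) gives the value of $c(P)$. ∎

**Example 3.7.** Suppose that the Smith–Toda complex $V(n)$ exists. Then $\tau_{\ge0}(E^\bullet\wedge V(n))$ reduces to $\mathbf 1/I_{n+1}$, and $\gamma_n=0$ by Proposition 3.4(1).

On the other hand, at $p=2$ the dual question mark complex localises to an exotic $E(1)$-local spectrum $P$ with $d(P)\ne0$ [HSa, GHMR]. So $\gamma_1\ne0$ at this prime, in agreement with the non-existence of $V(1)$. In particular the quotient by $\gamma_n$ in Theorem B cannot be omitted.

## 4. Triangulated subcategories of small local spectra

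We now apply the obstruction at $p=3$, and then compare the outcome with large primes.

### 4.1 Height two at the prime three

The group $H^5(\mathbb G_2,(E_2)_4)$ is a two-dimensional vector space over $\mathbb F_3$. Choose a non-zero linear functional $\rho$ on it which kills $r(\gamma_2)$. Then
$$\bar c=\rho\circ r\circ c:K_0(\mathcal P_2)\longrightarrow\mathbb Z/3$$
is well defined.

*Proof of Theorem A.* (1) By Theorem B, $\bar c$ vanishes on the triangulated subcategory generated by $L_2S$, and $\bar c(P)=\rho(r(d(P)))$ for exotic $P$. By Theorem 2.2 this is non-zero for six of the nine exotic spectra.

(2) Fix an exotic $P$ with $\bar c(P)\ne0$. Let $X_i$ be the fibre of $S\to V_i$, with $V_i$ as in (2.1). Then
$$L_1P\simeq\operatorname*{colim}_i DX_i\wedge P.$$
The spectrum $L_1P$ is invertible and has rational homology in degree zero, so there is an equivalence $L_1S\simeq L_1P$. The resulting map $S\to L_1P$ factors through some $DX_i\wedge P$. Its adjoint is a map
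$$f:L_2X_i\longrightarrow P$$
which becomes an equivalence after applying $L_1$.

Let $Y$ be the cofibre of $f$. Then $Y\in\mathcal P_2$ and $L_1Y=0$, so $Y\in\mathcal M_2$. Since $X_i$ is finite,
$$\bar c(Y)=\bar c(P)\ne0.$$
Hence $Y$ is outside the triangulated subcategory generated by the spectra $L_2X$ with $X$ finite.

Suppose that $Y\simeq L_{K(2)}X$ with $X$ finite. The Morava module of a small spectrum has finite length, so $X$ has type at least 2. Then $L_{K(2)}X=L_2X$, which contradicts $\bar c(Y)\ne0$.

It remains to compute the homology of $Y$. We have $E(2)_*X_i=J$, where $J=(3^a,v_1^b)$ is the ideal defining $V_i$. As $J$ is generated by a regular sequence of length two, the map $f_*:J\to E(2)_*P\cong E(2)_*$ is multiplication by some $\lambda\in E(2)_0$. Its cokernel lies in $E(2)_*Y$, so $E(2)_*/(\lambda)$ has finite length. The graded ring $E(2)_*$ is a local domain of dimension two, so $\lambda$ is a unit. Therefore $f_*$ is injective with image $J$, and $E(2)_*Y\cong E(2)_*/J$.

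(3) The homomorphism $(\chi,\bar c)$ takes the value $(1,0)$ on $L_2V(1)$. Its second component is non-zero on $Y$. So it is onto. ∎

Theorem 2.1 turns this into a statement about subcategories.

**Corollary 4.1.** *At $p=3$, the subgroups $H\subseteq\mathbb Z\oplus\mathbb Z/3$ give distinct dense triangulated subcategories*
$$\{Y\in\mathcal M_2:(\chi(Y),\bar c(Y))\in H\}.$$
*The one given by $\mathbb Z\oplus0$ is proper and contains the localisation of every finite spectrum of type at least 2.*

### 4.2 Large primes

Assume now that $q>n^2+n$. Then $p>n+1$, and every $E(n)_*E(n)$-comodule has injective dimension at most $n^2+n$ [Ps, §2]. For $E(n)$-local $X$ and $Y$ there is consequently a convergent Adams spectral sequence from $\operatorname{Ext}(E(n)_*X,E(n)_*Y)$ to $[X,Y]_*$.

Call a spectrum *pure* if its $E(n)$-homology lies in a single residue class of degrees modulo $q$. Every comodule map between the homologies of pure local spectra is realised by a map of spectra. Indeed, the first possible obstruction lies in $\operatorname{Ext}^{q+1}=0$. Starting from $U_0=L_nS$ and taking cofibres of the $v_i$, we obtain spectra $U_i$ with $E(n)_*U_i=E(n)_*/I_i$, for $i\le n$.

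*Proof of Theorem C.* Let $Y\in\mathcal P_n$ be pure. Realise the first step of a Landweber filtration of its homology by a map $\Sigma^kU_i\to Y$. The cofibre is pure and has a shorter filtration. By induction, $Y$ is built from the $U_i$, and hence from the sphere. If $Y\in\mathcal M_n$, only $U_n$ occurs.

Now let $Y\in\mathcal P_n$ be arbitrary, and fix a residue class $k$ modulo $q$. The part of $E(n)_*Y$ in this class is generated by finitely many elements coming from $BP_*Y$. The cells of $BP$ have dimensions divisible by $q$. Using the duals of its finite skeleta, we find a finite spectrum $A$, with cells in the class $k$, and a map $A\to Y$ which is onto this part of the homology. If $Y\in\mathcal M_n$, then by (2.1) the map factors through some $A\wedge V_i$, which is again pure, and we replace $A$ by that spectrum.

The cofibre of $L_nA\to Y$ has no homology in the class $k$, and only the classes $k$ and $k+1$ have changed. Doing this for $k=0,\dots,q-2$ in turn leaves a pure spectrum.

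So $L_nS$ generates $\mathcal P_n$, and $U_n$ generates $\mathcal M_n$, by cofibrations alone. The rational Euler characteristic of the sphere is 1, and $\chi(U_n)=1$. Both Grothendieck groups are therefore infinite cyclic on these classes. ∎

**Corollary 4.2.** *If $2p-2>n^2+n$, the dense triangulated subcategories of $\mathcal M_n$ are exactly the subcategories $\{Y:\chi(Y)\in k\mathbb Z\}$, for $k\ge0$.*

## 5. Questions

### 5.1 The Grothendieck group at the prime three

We have found a quotient $\mathbb Z\oplus\mathbb Z/3$ of $K_0(\mathcal M_2)$. Is the whole group finitely generated? We also do not know whether $\gamma_2$ vanishes, or whether the two remaining non-trivial exotic spectra are localisations of finite spectra.

### 5.2 Other primes and heights

Theorem B gives a counterexample whenever the classes $d(P)$ do not all lie in $\langle\gamma_n\rangle$. Does this happen for infinitely many pairs $(p,n)$? Do the later Adams differentials give further Euler characteristic functions?

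### 5.3 Telescopic localisations

Is every small $L_n^f$-local spectrum the localisation of a finite spectrum? At $p=3$, Theorem A shows that the answer is negative if some exotic $P$ with $\bar c(P)\ne0$ is the $E(2)$-localisation of a small $L_2^f$-local spectrum. We do not know whether such a lift exists.
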